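\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Paging with Randomly Infused Advice: A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Emek, Gil, Pacut and Schmid that
RandomMark is $\min\{2H_k,2/\alpha\}$-competitive for paging when its random
bits are replaced by advice with probability $\alpha$ in each round.
The proof consists of one deterministic counting lemma and linearity of
expectation. Both bounds come from the same lemma, and no earlier result is
used.
\end{abstract}

\section{Introduction}

\emph{Competitive analysis} judges an online algorithm by its worst input.
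Emek, Gil, Pacut and Schmid~\cite{EGPS} proposed a way to soften this judgment
while leaving the input unrestricted. In their model of \emph{randomly infused
advice (RIA)}, an oracle that knows the future gets to choose the algorithm's
coin tosses in each round with probability $\alpha$. Their leading result
concerns the paging algorithm RandomMark~\cite{FKLMSY}: the advice brings its
competitive ratio down to $2/\alpha$ and never spoils the classic guarantee
$2H_k$, where $H_k=\sum_{j=1}^k 1/j$.

They prove these two bounds by separate arguments. For the first, they show
that a phase has no more faults once certain pages have been evicted, and bound
the waiting time for this event. For the second, they estimate the probability
that each page is in the cache. Without advice this is a symmetry argument, but
advice breaks the symmetry, so different kinds of pages have to be compared.
Both arguments then call on a lower bound for the optimum from~\cite{FKLMSY}.

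Is it necessary to know anything about the distribution of the cache? It turns
out that the distribution of a single eviction is enough.

\subsection{Our Contribution}

\paragraph*{A simpler proof.}
We reprove the main paging theorem of~\cite{EGPS}, for the same algorithm and
oracle and with the same constants.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{EGPS}}]\label{thm:intro}
For every cache size $k$ and every infusion parameter $0\le\alpha\le1$,
RandomMark with RIA is $\min\{2H_k,2/\alpha\}$-competitive.
\end{theorem}

Say that an eviction \emph{covers} $j$ if it chooses among at least $j$ pages
and takes one of the $j$ whose next requests are furthest away. We show that in
every execution, each $j$ is covered at most $2\,\OPT$ times. An advised
eviction covers $1$, which gives the bound $2/\alpha$. An eviction among $u$
pages covers each $j\le u$ with probability at least $j/u$, which gives the
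bound $2H_k$. The complete proof is in Section~\ref{sec:proof}. It needs no
classification of pages as clean, stale or vanishing, no symmetry or
waiting-time argument, and no recurrence or potential function.

\paragraph*{A sharper bound.}
With a different choice of weights, the same lemma gives a single bound that is
strictly below $\min\{2H_k,2/\alpha\}$ for $k\ge2$ and $0<\alpha<1$. This is
done in Section~\ref{sec:sharper}, which is not needed for
Theorem~\ref{thm:intro}. The results of~\cite{EGPS} on task systems and set
cover are not treated here.

\subsection{Novelty and Additional Related Work}

\paragraph*{Models of advice.}
Gupta, Panigrahi, Subercaseaux and Sun~\cite{GPSS} study predictions that are
correct with probability $\varepsilon$, and design an
$O(\log(1/\varepsilon))$-competitive paging algorithm for that setting.
Dallot, Emek, Gil, Pacut and Schmid~\cite{DEGPS} analyze random marking when
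the guidance may be adversarially corrupted. Their bound for uncorrupted
guidance has the same form as Theorem~\ref{thm:intro}.

\paragraph*{Analyses of random marking.}
Phases, and the bound on the optimum by the number of distinct pages in two
consecutive phases, go back to Fiat et al.~\cite{FKLMSY}. Without advice, the
exact ratio of RandomMark is $2H_k-1$~\cite{ACN}, and an alternative
$O(\log k)$ analysis through fractional marking appears
in~\cite[Appendix A]{IPSVW}.

The closest technique to ours is that of \emph{eviction chains}, due to
Lykouris and Vassilvitskii~\cite{LV} and developed by Rohatgi~\cite{Rohatgi}
and Im et al.~\cite{IKPP}. We borrow its basic observation: if the $r$-th
furthest unmarked page is evicted, then fewer than $r$ unmarked pages are left
in the cache when it returns. In those papers, the faults are decomposed into
chains and the expected length of a random chain is bounded, for instance by a
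recurrence. That approach could also be adapted to RIA. We instead fix a
threshold $j$ and count deterministically, so that neither the chains nor the
recurrence arise. The case $j=1$ of our lemma is essentially the
vanishing-pages argument of~\cite{EGPS}. To our knowledge, the count at every
threshold, and the derivation of the harmonic bound from it, are new.

\section{Online Algorithms with Randomly Infused Advice}

We recall the model of~\cite{EGPS}. An oblivious adversary fixes a finite
request sequence $\sigma$, which the algorithm serves one request per round.
The answer in each round depends on the requests so far, the earlier answers,
and a bit string supplied in that round. With probability $\alpha$,
independently of the past, this string is the advice of an oracle that knows
$\sigma$ and the earlier answers. Otherwise it is fresh and uniformly random.

Let $\ALG$ be the algorithm's cost on $\sigma$ and let $\OPT$ be the optimal
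offline cost. The algorithm is \emph{$c$-competitive} if
$\E[\ALG]\le c\cdot\OPT+b$ for all $\sigma$, where $b$ does not depend on
$\sigma$. We read $2/\alpha$ as $\infty$ when $\alpha=0$.

\section{Paging}

In \emph{paging}, a cache holds $k$ pages. A request to a page outside the
cache is a \emph{fault}. It costs $1$, and the page is fetched in place of an
evicted page, called the \emph{victim}. The online and offline algorithms start
with the same full cache.\footnote{Other conventions affect only $b$. Changing
the offline algorithm's initial cache changes $\OPT$ by at most $k$, and
starting from an empty cache adds at most $k$ faults that evict nothing.}

RandomMark starts with all pages unmarked and marks each page as it is served.
Call the unmarked pages in its cache the \emph{candidates}. On a fault, it
first erases all marks if there is no candidate, and then evicts a uniformly
random candidate.

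\subsection{RandomMark With Infused Advice}\label{sec:proof}

\paragraph*{The oracle.}
At an eviction with $u$ candidates, \emph{rank} them $1,\dots,u$ by the time of
their next request, furthest first. Pages that are never requested again come
first, in any fixed order. The oracle $O_{ULFD}$ of~\cite{EGPS} advises the
candidate of rank $1$. So the victim has rank $1$ with probability $\alpha$,
and a uniformly random rank otherwise.

\paragraph*{Analysis.}
We prove Theorem~\ref{thm:intro} in the following form.

\begin{theorem}\label{thm:main}
On every request sequence, RandomMark with the oracle $O_{ULFD}$ satisfies
$\E[\ALG]\le 2H_k\cdot\OPT$ and $\alpha\,\E[\ALG]\le 2\,\OPT$.
\end{theorem}

A \emph{phase} begins in round $1$ and in every round in which the marks are
erased. Within a phase, the set of candidates only shrinks, and it contains no
page already served in that phase. An eviction with $u$ candidates and a victim
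of rank $r$ \emph{covers} the integers $j$ with $r\le j\le u$. Let $N_j$ be the
number of evictions that cover $j$.

\begin{lemma}\label{lem:count}
In every execution, $N_j\le 2\,\OPT$ for each $j=1,\dots,k$.
\end{lemma}

\begin{proof}
Consider a phase in which $m\ge1$ evictions cover $j$, the last of them in
round $t$. None of their victims is requested again up to and including round
$t$. Indeed, by the time a victim of rank $r\le j$ is requested again, all the
candidates ranked after it have been served. At most $r-1<j$ candidates can
then remain in this phase, whereas round $t$ has at least $j$.

Hence the $m$ victims and the $k$ pages in the cache after round $t$ are $k+m$
distinct pages. Each was either fetched in this phase or cached when it began,
so each was requested in this phase or the previous one. The offline algorithm
holds at most $k$ of them when the previous phase begins, so it faults at least
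$m$ times in these two phases. (For the first phase, the common initial cache
plays the role of the previous phase.) Summing over the phases counts each
offline fault at most twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\sigma$ and condition on the execution before some round. This determines
whether the round has a fault and, if so, the $u\le k$ candidates and their
ranks. In that case, the eviction covers each $j\le u$ with probability
\begin{equation}\label{eq:cover}
  \alpha+(1-\alpha)\,\frac{j}{u}\;\ge\;\max\Bigl\{\alpha,\frac{j}{u}\Bigr\}.
\end{equation}
So in expectation, each fault adds at least $\alpha$ to $N_1$, and at least
$\sum_{j=1}^{u}\frac1j\cdot\frac ju=1$ to $\sum_{j=1}^k N_j/j$. Summing over
the rounds and applying Lemma~\ref{lem:count} gives
\[
  \alpha\,\E[\ALG]\le\E[N_1]\le 2\,\OPT
  \qquad\text{and}\qquad
  \E[\ALG]\le\sum_{j=1}^k\frac{\E[N_j]}{j}\le 2H_k\cdot\OPT. \qedhere
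\]
\end{proof}

\subsection{A Sharper Bound}\label{sec:sharper}

The proof above took two weighted sums of the $N_j$. There is also a choice of
weights under which every fault adds exactly $1$ in expectation. Let
\[
  P_j=\prod_{i=1}^{j}\Bigl(1-\frac{\alpha}{i}\Bigr),\qquad
  w_j=\frac{P_{j-1}}{j},\qquad
  h=\sum_{j=1}^k w_j,
\]
with $P_0=1$.

\begin{proposition}\label{prop:sharp}
RandomMark with the oracle $O_{ULFD}$ satisfies $\E[\ALG]\le 2h\cdot\OPT$. If
there are only $k+1$ pages, then $\E[\ALG]\le h\cdot(\OPT+1)$. Moreover,
$h\le\min\{H_k,1/\alpha\}$, strictly so when $k\ge2$ and $0<\alpha<1$.
\end{proposition}

\begin{proof}
Since $jP_j=(j-\alpha)P_{j-1}$, we have $\alpha w_j=P_{j-1}-P_j$ and
$(1-\alpha)\,j\,w_j=jP_j-(j-1)P_{j-1}$. Both telescope, so for every $u\ge1$,
\[
  \sum_{j=1}^u w_j\Bigl(\alpha+(1-\alpha)\frac ju\Bigr)=(1-P_u)+P_u=1 .
\]
By the left-hand side of~\eqref{eq:cover}, summing over the rounds gives
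$\E[\ALG]=\sum_j w_j\,\E[N_j]$. The first claim follows from
Lemma~\ref{lem:count}.

With only $k+1$ pages, the proof of that lemma forces $m\le1$, so $N_j$ is at
most the number of phases. A phase and the first request of the next phase
together contain $k+1$ distinct pages. The offline algorithm therefore faults
after the first round of the former and no later than the first round of the
latter. These intervals are disjoint, so there are at most $\OPT+1$ phases,
which proves the second claim.

Finally, $w_j\le1/j$ and $\alpha h=1-P_k\le1$. Both inequalities are strict
when $j\ge2$ and $0<\alpha<1$.
\end{proof}

For instances with $k+1$ pages, \cite{EGPS} states that the ratio of RandomMark
is exactly $\min\{H_k,1/\alpha\}$, and that no lazy algorithm in their model
does better. Proposition~\ref{prop:sharp} shows that this value needs a
correction. For example, with $k=2$ and $\alpha=2/3$ it equals $3/2$, while
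$h=7/6$. This does not contradict their claim of asymptotic tightness, because
$P_k\le e^{-\alpha H_k}$ implies $h\ge(1-1/e)\min\{H_k,1/\alpha\}$.

\section{Conclusions}

Both guarantees for RandomMark with infused advice follow from one fact: no
threshold is covered more than $2\,\OPT$ times. This fact holds for every rule
that evicts a candidate, so other models of advice only require a replacement
for~\eqref{eq:cover}. For instance, suppose the victim is uniformly random with
probability $1-\tau>0$ and an arbitrary candidate otherwise. Then each $j\le u$
is covered with probability at least $(1-\tau)j/u$. This gives the robustness
bound $2H_k/(1-\tau)$ of~\cite{DEGPS} for the ordinary competitive ratio. It
would be interesting to find a similar count for paging algorithms that are not
based on marking.

\end{document}
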